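# Resolution through klt models and coercivity of the weighted Mabuchi energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boucksom, Jonsson and Trusiani proved that coercivity of the relative weighted Mabuchi energy of a klt space lifts, with uniform constants, to any resolution of Fano type. We show that such a resolution need not exist, and we remove the hypothesis for projective varieties: every projective klt variety has an equivariant resolution to which coercivity lifts, along suitable Kähler classes and with arbitrarily small loss in the constants. The main step is a resolution algorithm, driven by the normalized volume, in which every intermediate model is klt.

## 1. Introduction

Let $X$ be a compact Kähler space with klt singularities and $T$ a compact torus in its linear automorphism group $\mathrm{LAut}(X)$. Let $\Omega=(\omega,m)$ be an *equivariant Kähler form*, that is, a $T$-invariant Kähler form with a moment map. Let $v,w$ be smooth weights, positive on the moment polytope.

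Write $M_\Omega$ for the relative weighted Mabuchi energy on the space $\mathcal E^{1,T}$ of invariant finite energy potentials, normalized by $M_\Omega(0)=0$. Write $E$ for the Monge–Ampère energy and $d_{1,T}$ for the Darvas distance $d_1$ modulo $T_{\mathbb C}$. For real numbers $\sigma,C$, call $M_\Omega$ *$(\sigma,C)$-coercive* if
$$M_\Omega(\varphi)\ge \sigma\, d_{1,T}(\varphi,0)-C\qquad\text{whenever }E(\varphi)=0 .$$
Coercivity modulo $T_{\mathbb C}$ means that this holds for some $\sigma>0$ and some $C$.

A bimeromorphic morphism $p:X'\to X$ of compact Kähler klt spaces is *of Fano type* if there are an adapted measure $\nu'$ on $X'$, a quasi-psh function $f$ on $X'$ and a constant $K$ with
$$\int_{X'} e^{-2f}\nu'<\infty,\qquad \mathrm{Ric}(\nu')+dd^cf\ge -Kp^*\omega. \tag{1.1}$$
For smooth $X'$ this is the definition in [BJT].

### Previous results

Theorem A of [BJT] concerns an equivariant resolution $\pi:Y\to X$ of Fano type, and Kähler forms $\omega_j\to\pi^*\omega$ with $\omega_j\ge(1-o(1))\pi^*\omega$. It states that coercivity on $X$ implies uniform coercivity on $(Y,\omega_j)$ for large $j$. Székelyhidi [Sz] independently obtained a result of this kind for Kähler–Einstein spaces, also under an assumption on the resolution. Whether a resolution of Fano type always exists is left open in [BJT].

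The same hypothesis appears in the existence theorems for singular weighted cscK metrics of Pan–Tô [PT] and Fang–Han–Xia [FHX]. Y. Liu [Liu] recently obtained singular cscK metrics on polarized klt varieties with coercive Mabuchi energy without it. His proof solves a perturbed equation by a fixed point argument, because coercivity on the resolution is not available. For cscK metrics on birational models, see also [SD].

### New results

**Theorem 1.** *Every projective klt variety $X$ has a projective, $\mathrm{Aut}^0(X)$-equivariant resolution $\pi:Y\to X$, an isomorphism over $X_{\rm reg}$, with the following property. Let $T,\Omega,v,w$ be any data as above such that $M_\Omega$ is $(\sigma,C)$-coercive. Then there are equivariant Kähler forms $\Omega_j$ on $Y$, converging smoothly to $\pi^*\Omega$ and with $\omega_j\ge\pi^*\omega$, such that $M_{\Omega_j}$ is $(\sigma-\frac1j,\,C+\frac1j)$-coercive.*

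The class of $\omega$ need not be rational. Theorem 1 follows from the next two results.

Call a projective birational morphism $p:X'\to X$ of klt varieties *elementary* if its exceptional locus is a prime $\mathbb Q$-Cartier divisor whose negative is $p$-ample.

**Theorem 2.** *For every projective klt variety $X$ there is a sequence of $\mathrm{Aut}^0(X)$-equivariant elementary morphisms*
$$Y=X_k\to X_{k-1}\to\dots\to X_0=X,$$
*all isomorphisms over $X_{\rm reg}$, with $Y$ smooth. Each of them is of Fano type.*

**Theorem 3.** *Let $Y=X_k\to\dots\to X_0=X$ be $T$-equivariant morphisms of Fano type between compact Kähler klt spaces, with $Y$ smooth. Fix equivariant Kähler forms $\Omega^{(i)}$ on $X_i$, and set $\Omega_\varepsilon=\Omega+\sum_{i=1}^k\varepsilon_i\Omega^{(i)}$ on $Y$. Suppose that $M_\Omega$ is $(\sigma,C)$-coercive, and let $\sigma'<\sigma$ and $C'>C$. Then $M_{\Omega_\varepsilon}$ is $(\sigma',C')$-coercive whenever each $\varepsilon_i>0$ is small enough in terms of $\varepsilon_1,\dots,\varepsilon_{i-1}$.*

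For $k=1$ our proof allows the same general sequences of forms as [BJT, Theorem A], so it contains that theorem.

**Corollary 4.** *Let $X$ and $Y$ be as in Theorem 1.*

1. *If $T$ is maximal, $v$ is log-concave and $M_\Omega$ is coercive modulo $T_{\mathbb C}$, then $Y$ has $(v,w)$-extremal metrics in Kähler classes converging to $\pi^*\{\omega\}$.*
2. *Suppose that $K_X$ is ample and $\{\omega\}=c_1(K_X)$, or that $K_X\sim_{\mathbb Q}0$, or that $X$ is a Kähler–Einstein Fano variety with finite automorphism group and $\{\omega\}=c_1(X)$. Then $Y$ has cscK metrics in Kähler classes converging to $\pi^*\{\omega\}$.*

Log-concavity enters only through the existence theorem on manifolds; for its removal there, see Jubert–Pan [JP].

The last result shows that Theorem 1 is outside the scope of [BJT], and that it cannot hold for arbitrary resolutions and arbitrary sequences of classes.

**Proposition 5.**

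1. *There is a projective fivefold with quotient singularities and ample canonical class that has no resolution of Fano type.*
2. *Theorem A of [BJT] becomes false if its Fano type hypothesis is simply deleted, even for smooth $X$.*

Theorem 2 uses algebraicity. For non-projective $X$ we prove only Theorem 3. We do not address convergence of the metrics in Corollary 4.

**Sources of the ideas.** Theorem 2 follows the pattern of resolution by weighted blow-ups of Abramovich–Temkin–Włodarczyk [ATW] and McQuillan [McQ]. We replace the multiplicity by C. Li's normalized volume [Li], and the tangent cone by the K-semistable cone. Section 3 is a version of the classical Tschirnhaus argument. In dimension three, towers of this kind can be built from terminalization and [JC]; compare also [FGS]. Theorem 3 adapts the compactness argument of [BJT], arranged so that convexity is needed only on $Y$.

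## 2. Cones

In §§2–5 we work algebraically over $\mathbb C$. A *germ* is a closed point $x$ of a variety $X$ with rational Gorenstein (equivalently, Gorenstein klt) singularities. Its Henselian local ring is $(R,\mathfrak m)$. We write $\mathbb C\langle z\rangle$ for the ring of algebraic power series, in which the implicit function theorem holds. Finitely many elements of such rings are defined on an étale neighbourhood, and "nearby" refers to such a neighbourhood.

A *family* is a flat morphism of finite type to a smooth variety $B$, with a section, whose fibres are $n$-dimensional rational Gorenstein varieties.

The *density* of an $n$-dimensional germ is
$$\theta(X,x)=n^{-n}\inf_\nu A(\nu)^n\,\mathrm{vol}(\nu)>0,$$
where $\nu$ runs over the valuations centred at $x$ with finite log discrepancy $A(\nu)$.

A *cone* is a finitely generated $\mathbb R_{\ge0}$-graded domain $G$ with $G_0=\mathbb C$. Its grading defines a valuation $\mathrm{wt}$. We call $G$:

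- *semistable* if it is rational Gorenstein, $\mathrm{wt}$ computes the density at the vertex, and $A(\mathrm{wt})=\dim G$ (we include $G=\mathbb C$);
- *pinned* if it has no nonzero homogeneous derivation of negative degree.

We use four known results.

**(V1)** (Stable degeneration [Bl, LX, Xu, XZ1, XZ2].) A germ has a unique minimizer $\nu$ with $A(\nu)=n$. The ring $\mathrm{gr}_\nu R$ is a semistable cone of the same dimension and density. Conversely, a valuation centred at $x$ whose graded ring is an $n$-dimensional semistable cone is this minimizer [LX, Theorem 1.3].

(A valuation as in the converse is Abhyankar, hence quasi-monomial. The klt cone $\mathrm{gr}_\nu R$ is Gorenstein because it is the integral central fibre of an equivariant degeneration of $X$ over $\mathbb A^1_t$. A local generator of $\omega_X$, times a power of $t$, generates the relative canonical sheaf.)

**(V2)** ([BL], [Xu, Theorem 1.3].) In a family, $\theta$ is constructible and lower semicontinuous on $B$.

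**(V3)** (Z. Chen [ZC].) If $\theta$ is constant in a family, the valuation ideals of the normalized minimizers are the restrictions of a filtration $\mathfrak a_\bullet$ on the total space. The quotients $\mathcal O/\mathfrak a_\lambda$ are flat over $B$, and the associated graded algebra is flat and finitely generated over $\mathcal O_B$.

**(V4)** (Xu–Zhuang [XZ3, Theorem 1.1].) Semistable cones of dimension $n$ and density at least $\varepsilon>0$ form a bounded family.

Stratify this bounded family and apply (V2) and (V3). It follows that these cones have finitely many densities, and have presentations whose degrees of generators and relations belong to finitely many lists.

**Lemma 2.1.** *Let $S$ be the (Henselian) local ring of a scheme of finite type, or a finitely generated positively graded algebra. Let $s=(s_1,\dots,s_m)$ lie in its maximal ideal, and be homogeneous in the graded case. Suppose that $S/(s)$ is a quotient of a domain $D$ with $\dim D\le\dim S-m$. Then $S/(s)=D$, the sequence $s$ is regular, and $S$ is a domain. If $D$ is rational Gorenstein, so is $S$.*

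*Proof.* Since $\dim S/(s)\ge\dim S-m$, we have $S/(s)=D$. By induction we may take $m=1$. Choose a minimal prime $\mathfrak p$ with $\dim S/\mathfrak p=\dim S$. The same dimension count gives $S/(\mathfrak p,s)=D$, so $\mathfrak p\subset(s)$. As $s\notin\mathfrak p$, we get $\mathfrak p=s\mathfrak p$, and $\mathfrak p=0$ by Nakayama. The last assertion is Elkik's theorem [El]. ∎

**Lemma 2.2.**

1. *A cone $G$ is semistable if and only if $G[s]$, with $\deg s=1$, is. Their densities then agree.*
2. *A semistable cone $G$ has no elements of degree in $(0,1)$. Each nonzero homogeneous derivation of $G$ of negative degree is nonzero on $G_1$.*
3. *In a flat family of finitely generated positively graded algebras over a smooth base, the semistable fibres form an open set.*

*Proof.* (1) Let $G$ be rational Gorenstein of dimension $n\geq1$. By uniqueness, the minimizer on $G[s]$ is invariant under scaling $s$. So it has the form $\sum g_is^i\mapsto\min_i(\nu(g_i)+ic)$. Such a valuation has log discrepancy $A(\nu)+c$ and volume $\mathrm{vol}(\nu)/c$. Minimizing in $c$ gives $c=A(\nu)/n$, with normalized volume $\frac{(n+1)^{n+1}}{n^n}A(\nu)^n\mathrm{vol}(\nu)$. Thus the normalized minimizer on $G[s]$ has $c=1$, with $\nu$ the normalized minimizer on $G$.

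(2) A homogeneous derivation $\xi$ of negative degree is locally nilpotent. If it preserves $G_{>0}$, then $\exp\xi$ fixes the vertex. It then preserves $\mathrm{wt}$ by uniqueness, which forces $\xi=0$.

Apply this to $g\,\partial_s$ on $G[s]$. It follows that $G$ has no element $g\ne0$ of degree in $(0,1)$. If $\xi\ne0$ has degree $-\lambda<0$, it is nonzero on $G_\lambda$, so $\lambda\ge1$. Applying the same observation to $s\xi$ on $G[s]$ gives $\lambda\le1$.

(3) Fibres near a semistable one are rational Gorenstein cones, by [El] and the torus action. The volume of $\mathrm{wt}$ is constant in the family. So is $A(\mathrm{wt})$, which is the degree of a generator of the canonical module. By (V2), $\mathrm{wt}$ remains a minimizer on nearby fibres. ∎

We will also use that the graded ring of a local ring, for the filtration given by positive weights on generators of its maximal ideal, has the same dimension as the local ring.

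## 3. A Tschirnhaus lemma

Fix an $n$-dimensional germ and elements $s=(s_1,\dots,s_m)$ of $\mathfrak m$. An *$s$-presentation* $(y,F)$ consists of:

- finitely many elements $y_i$, with weights $a_i>0$, such that $(s,y)$ generates $\mathfrak m$;
- finitely many series $F_j\in\mathbb C\langle s,y\rangle$ vanishing in $R$, and numbers $d_j>0$, such that $F_j(0,y)$ is a homogeneous polynomial $f_j$ of weight $d_j$ plus terms of higher weight.

We require that $C=\mathbb C[y]/(f_j)$ be a domain of dimension $n-m$.

For $\tau\ge0$, give every $s_k$ weight $\tau$. Let $\mathcal F_\tau^\lambda\subset R$ be the ideal generated by the monomials of weight at least $\lambda$. Then
$$\mathcal F^\lambda_\tau=\bigcap_{\tau'>\tau}\mathcal F^\lambda_{\tau'}. \tag{3.1}$$
For $\tau>0$ this holds because only finitely many monomials have weight less than $\lambda$. For $\tau=0$ it follows from Krull's intersection theorem.

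Write $F_j=\sum_\alpha F_{j\alpha}(s)y^\alpha$. The *low part* $F^-$ consists of the terms with $a\cdot\alpha<d_j$. The *slope* of the presentation is
$$\tau_0=\max_{a\cdot\alpha<d_j}\frac{d_j-a\cdot\alpha}{\operatorname{ord}F_{j\alpha}}, \tag{3.2}$$
with $\tau_0=0$ if $F^-=0$. All monomials of every $F_j$ have weight at least $d_j$ exactly when $\tau\ge\tau_0$. Comparing dimensions gives
$$\mathrm{gr}(R/(s))=C,\qquad \mathrm{gr}_{\mathcal F_\tau}R=C[s]\quad(\tau>\tau_0). \tag{3.3}$$

Let $V=\bigoplus_j\mathbb C[y]_{<d_j}$, where $y^\alpha$ in the $j$-th summand has degree $a\cdot\alpha-d_j$. Call the presentation *normalized* if there is a graded subspace $N\subset V$ such that $F^-\in N\otimes\mathbb C\langle s\rangle$ and the map
$$\bigoplus_iC_{<a_i}\oplus N\longrightarrow\bigoplus_jC_{<d_j},\qquad(\phi,g)\longmapsto\Big(\sum_i\phi_i\,\partial_if_j+g_j\Big)_j \tag{3.4}$$
is injective. For $N=0$, injectivity says exactly that $C$ is pinned.

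**Lemma 3.1.** *If $C$ is pinned, the presentation can be made normalized without changing $y$ modulo $(s)$, the series $F_j(0,y)$, or the numbers $a_i,d_j$. This can also be done with parameters $t$, provided that $F_j(t,0,y)$ has weight at least $d_j$. One then obtains $F^-\in N\otimes\mathbb C\langle t,s\rangle$, with (3.4) injective at $t=0$.*

*Proof.* For $\phi_i\in\mathbb C[y]_{<a_i}$ and $h_{jk}\in\mathbb C[y]_{<d_j-d_k}$, put
$$L(\phi,h)=\Big(\sum_i\phi_i\partial_if_j+\sum_kh_{jk}f_k\Big)_j\in V.$$
This is a graded linear map. Choose a graded complement $N$ to its image, and a graded subspace $U$ of its source mapping isomorphically onto its image. Since $C$ is pinned, (3.4) is injective.

For $(\phi,h)\in U$, consider the class in $V/N$ of the low part of
$$(1+h)\,F(t,s,y+\phi(y)).$$
It vanishes when $s=0$ and $(\phi,h)=0$. Its derivative in $(\phi,h)$ at the origin is $L$ plus a map that strictly raises degrees, so it is an isomorphism $U\to V/N$.

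The implicit function theorem gives $\phi(t,s)$ and $h(t,s)$ for which this class is zero. By uniqueness they vanish on $s=0$. They define the required change of variables and relations. ∎

**Lemma 3.2.** *Let $(y,F)$ and $(y',F')$ be $s$-presentations inducing the same filtration on $R/(s)$, with the first normalized. Then $\tau_0\le\tau_0'$, and $\mathcal F_\tau=\mathcal F'_\tau$ for all $\tau\ge\tau'_0$.*

*Proof.* By (3.3) both presentations have the same cone $C$. Consider the set of $\tau\ge\max(\tau_0,\tau'_0)$ such that $y_i\in\mathcal F'^{\,a_i}_\tau$ for all $i$. It contains all large $\tau$, by the hypothesis on $R/(s)$. By (3.1) it is a closed half-line. Let $\tau$ be its minimum, and suppose that $\tau>\tau_0'$.

In $\mathrm{gr}_{\mathcal F'_\tau}R=C[s]$, the class of $y_i$ in degree $a_i$ is $\eta_i+\phi_i$. Here $\eta_i$ is its class in $C$, and $\phi_i\in(s)$. Write the part of $F_j$ of weight $d_j$ as $f_j+g_j$, with $g_j\in(s)$. Then
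$$f_j(\eta+\phi)+g_j(s,\eta+\phi)=0\quad\text{in }C[s].$$
If $(\phi,g)\neq0$, choose a monomial $s^\gamma$ of least degree occurring in $(\phi,g)$. Its coefficient in the last equation is
$$\sum_i\phi_{i\gamma}\,\partial_if_j(\eta)+g_{j\gamma}(\eta)=0 .$$
Here $\phi_{i\gamma}\in C_{<a_i}$, and $g_\gamma\in N$ because $N$ is graded. This contradicts the injectivity of (3.4). Hence $\phi=0$ and $g=0$.

Since $\tau>0$, the vanishing of $g$ gives $\tau>\tau_0$. The vanishing of $\phi$ gives $y_i\in\mathcal F'^{\,a_i}_0+\mathcal F'^{\,\lambda}_\tau$ for some $\lambda>a_i$. Therefore all the defining conditions still hold when $\tau$ is slightly decreased, a contradiction.

So $\tau_0\le\tau_0'$, and $\mathcal F_\tau\subset\mathcal F'_\tau$ for $\tau\ge\tau'_0$. For $\tau>\tau_0'$ the corresponding ideals have equal finite colength by (3.3), so they coincide. Equality at $\tau'_0$ follows from (3.1). ∎

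## 4. The invariant

### Charts

Consider generators $z_i$ of $\mathfrak m$ with weights $a_i\ge0$. Consider also relations $F_j\in\mathbb C\langle z\rangle$ and numbers $d_j>0$, such that all monomials of $F_j$ have weight at least $d_j$.

For $0<c\le1$, let $m_c$ be the number of variables of weight less than $c$. Set these variables to zero in $F_j$, and let $f_j^c$ be the part of weight $d_j$ of the result. Put
$$C_c=\mathbb C[z_i:a_i\ge c]/(f^c_j).$$
These data form a *chart* if $C_1$ is a semistable cone of dimension $n-m_1$. The chart is *optimal* if every $C_c$ is pinned.

For $0\le c\le1$, let $\mathcal F_c$ be the filtration of $R$ given by the weights $\max(a_i,c)$. For $c>0$ there is a surjection
$$C_c[z_i:a_i<c]\longrightarrow \mathrm{gr}_{\mathcal F_c}R, \tag{4.1}$$
so $\dim C_c\ge n-m_c$. The quotient of $C_c$ by the variables with weights in $[c,1)$ is $C_1$.

For a chart, Lemma 2.1 therefore shows that these variables form a regular sequence, and that $C_c$ is a rational Gorenstein cone of dimension $n-m_c$. Hence (4.1) is an isomorphism. In particular, the $F_j$ generate all relations among the $z_i$. By (V1) and Lemma 2.2(1), $\mathcal F_1$ is the filtration of the minimizer, and $\theta(X,x)$ depends only on $C_1$.

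**Proposition 4.1.** *Any two optimal charts have the same filtrations $\mathcal F_c$, $0\le c\le1$, and the same numbers $m_c$.*

*Proof.* Let $c>0$. In the first chart, write $s$ for the variables of weight less than $c$ and $y$ for the others. The cone $C_c$ is pinned and has no elements of degree in $(0,c)$. So the derivations of negative degree of $\mathrm{gr}_{\mathcal F_c}R=C_c[s]$ have basis $\partial/\partial s_k$. Thus $\mathcal F_c$ determines $m_c$.

We know that $\mathcal F_1=\mathcal F'_1$. Suppose that $\mathcal F_c=\mathcal F'_c$ for some $c>0$. If $m_c=0$, we are done. Otherwise let $c^*$ be the largest weight below $c$ in either chart. It suffices to prove that $\mathcal F_\tau=\mathcal F'_\tau$ for $\tau\in[c^*,c]$.

Write $s$ as a tuple of series in the variables $(s',y')$ of the second chart. The $\partial/\partial s_k$ and the $\partial/\partial s'_k$ are bases of the same space, so $\partial s/\partial s'$ is invertible at the origin. We may therefore use $(s,y')$ as variables in the second chart.

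Give $s$ and $s'$ weight $\tau\in[c^*,c]$. Every variable then has weight at least $\tau$, so this substitution and its inverse preserve the weight filtration. Taking $\tau=c$ shows that the initial forms $f'^{\,c}_j(y')$ are unchanged.

We now have two $s$-presentations of slope at most $c^*$. On $R/(s)$ both induce the image of $\mathcal F_c$. Normalize the first by Lemma 3.1, and compare the result with each of them by Lemma 3.2. ∎

**Proposition 4.2.** *Every germ has an optimal chart.*

*Proof.* Say that a chart has *level* $c\in(0,1]$ if all its weights are at least $c$, and $C_{c'}$ is pinned for $c<c'\le1$.

Lift homogeneous generators of $\mathrm{gr}_\nu R$, where $\nu$ is the minimizer. By Izumi's inequality, monomials in the lifts generate the valuation ideals, so homogeneous relations lift too. By Lemma 2.2(2) this gives a chart of level $1$.

Given a chart of level $c$, put $G=C_c$ and perform the following round.

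*Step 1: splitting.* We claim that a nonzero homogeneous derivation $\xi$ of $G$ of negative degree is nonzero on $G_c$. For $c=1$ this is Lemma 2.2(2).

For $c<1$, let $J$ be the ideal generated by the variables of weight $c$. They form a regular sequence, and $G/J$ is pinned. Suppose that $\xi$ kills them, and take $k$ maximal with $\xi(G)\subset J^k$. Then $\xi$ induces a nonzero derivation $G/J\to J^k/J^{k+1}$. The target is a free $G/J$-module with basis in degree $kc\ge0$. Its components are derivations of $G/J$ of negative degree, a contradiction.

Let $\mathfrak d$ be the span of the derivations of negative degree, and $m=\dim\mathfrak d$. By the claim, $\mathfrak d$ is concentrated in degree $-c$ and embeds in $G_c^\vee$. It is abelian, since brackets have degree $-2c$. If $m=0$, the chart is optimal and we stop.

Otherwise choose $m$ of the variables of weight $c$, called $s$, and a basis $\xi_k$ of $\mathfrak d$ with $\xi_ks_l=\delta_{kl}$. Taylor's formula gives $G=G^0[s]$, where $G^0=\bigcap\ker\xi_k\simeq G/(s)$. The projection to $G^0$ is
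$$\Pi=\sum_\gamma\frac{(-s)^\gamma\xi^\gamma}{\gamma!}.$$
The cone $G^0$ is pinned, because its derivations extend to derivations of $G$ that kill $s$.

Replace each remaining variable $y_i$ by a homogeneous polynomial that represents $\Pi y_i$ and is congruent to $y_i$ modulo $(s)$. In the new variables the ideal of $G$ is generated by the $f_j^c(0,y)$. Replace the $F_j$ by combinations of them having these initial forms. We obtain an $s$-presentation with cone $G^0$ and slope less than $c$.

*Step 2: lowering.* Normalize this presentation, and let $c^+$ be its new slope. By Lemma 3.2, $c^+<c$, and $c^+$ is the least slope of any $s$-presentation inducing the same filtration on $R/(s)$.

Give $s$ weight $c^+$. The cones $C_{c'}$ are unchanged for $c'>c$, and equal $G^0$ for $c^+<c'\le c$. If $c=1$, then $G^0$ is semistable by Lemma 2.2(1). So we again have a chart. It is optimal if $c^+=0$, and has level $c^+$ otherwise.

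In the next round the variables of lowest weight are the $s_k$, so the new value of $m$ is at most the old one. If they were equal, Step 1 would produce an $s$-presentation of slope less than $c^+$ with the same filtration on $R/(s)$. This is impossible. So $m$ strictly decreases, and the process stops after at most $n+1$ rounds. ∎

Given an optimal chart, let $u_1\ge\dots\ge u_n$ consist of $n-m_1$ ones, followed by the weights less than $1$. Define
$$\mathrm{inv}(X,x)=(\theta(X,x),u_1,\dots,u_n),$$
ordered lexicographically. Smaller values mean worse singularities. The invariant is well defined by Proposition 4.1, and it is étale local. Adding a variable of weight zero shows that
$$\mathrm{inv}(X\times\mathbb A^1,(x,0))=(\mathrm{inv}(X,x),0). \tag{4.2}$$

The rounds above produce a sequence $m^{(1)},c^{(2)},m^{(2)},c^{(3)},\dots$. The list $u$ consists of $n-m^{(1)}$ ones, then $m^{(1)}-m^{(2)}>0$ copies of $c^{(2)}$, and so on. If some $c^{(i)}$ is zero, all remaining entries are zero. Hence:

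> (∗) At the first place where two such sequences differ, the one with smaller $m$, or larger $c$, has the larger list $u$.

### Families

A *relative chart* of a family at $b_0\in B$ consists of local parameters $t$ on $B$, weighted generators $z_i$ of the ideal of the section, and relations $F_j(t,z)$. We require that $F_j$ have weight at least $d_j$ when $t$ has weight zero, and that the data restrict to a chart at $t=0$.

The algebras $C_c(t)$ then have dimension at least $n-m_c$, by (4.1). Their total space thus has dimension at least $\dim B+n-m_c$ at the vertex over $b_0$. By Lemma 2.1, $t$ is a regular sequence there. So the $C_c(t)$ form a flat family near $b_0$, and their graded pieces are vector bundles.

By Lemma 2.2(3), the relative chart restricts to a chart on nearby fibres. Being pinned means that the bundle map (3.4), with $N=0$, is injective on the fibre. So optimality and having level $c$ also pass to nearby fibres.

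**Proposition 4.3.** *In a family, $\mathrm{inv}$ is constant on a dense open subset of $B$. This generic value is at least the value at any $b_0\in B$. If equality holds, there is a relative chart at $b_0$ that is optimal on all nearby fibres.*

*Proof.* We run the construction of Proposition 4.2 with parameters.

By (V2), the generic density is at least $\theta(b_0)$. If they are equal, the density is constant near $b_0$. By (V3) and Nakayama's lemma, generators and relations of the central graded ring then lift to a relative chart of level $1$.

Suppose we have a relative chart of level $c$. The spaces $\mathfrak d(t)$ are the fibrewise kernels of a map of vector bundles, so the generic value of $m$ is at most its value at $b_0$. If they are equal, the $\mathfrak d(t)$ form a subbundle. The formulas of Step 1 then apply with coefficients in $\mathbb C\langle t\rangle$.

Next apply Lemma 3.1 with parameters. The result is normalized on all nearby fibres, since injectivity of (3.4) is open. By (3.2), the generic value of $c^+$ is at least its value at $b_0$. If they are equal, giving $s$ weight $c^+$ produces the next relative chart.

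If all these comparisons are equalities, we reach a relative optimal chart at $b_0$, and $\mathrm{inv}$ is constant near $b_0$. Whenever a comparison is strict, move the base point to a general nearby point and continue. We end with a relative optimal chart at some point, so $\mathrm{inv}$ is constant on a dense open set. By (∗), the first strict comparison makes this value larger than the value at the original $b_0$. ∎

**Corollary 4.4.** *On a variety with rational Gorenstein singularities, $\mathrm{inv}$ takes finitely many values, and the sets $\{\mathrm{inv}\le\iota\}$ are closed. In fixed dimension there is no infinite strictly increasing sequence of values of $\mathrm{inv}$.*

*Proof.* For the first statement, apply Proposition 4.3 to $X\times B\to B$, where $B$ resolves an irreducible closed subset of $X$ and the section is the graph. Then use Noetherian induction.

Along an increasing sequence the densities are bounded below. By (V4), after passing to a subsequence, the densities agree and so do the numbers $(a_i;d_j)$ of the initial charts.

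Suppose these numbers agree at the start of a round. Pass to a subsequence with constant $m$. By (∗), the values $c^+$ are nondecreasing. By (3.2), they lie in $\{0\}\cup\{e/k:e\in S,\ k\ge1\}$ for a fixed finite set $S\subset\mathbb R_{>0}$. So they are eventually constant, and the numbers agree at the start of the next round. After at most $n+1$ rounds, $\mathrm{inv}$ is constant on a subsequence, a contradiction. ∎

**Proposition 4.5.** *In an optimal chart at $x$, let $s$ be the variables of weight zero and $y$ the others. Near $x$, the locus $\{\mathrm{inv}=\mathrm{inv}(X,x)\}$ equals $Z=\{y=0\}$. This locus is smooth, and the chart, recentred in $s$, is optimal at each of its points.*

*Proof.* The $F_j$ generate all relations and $F_j(s,0)=0$. So $Z$ is smooth, with coordinates $s$. The series $F_j(t+s,y)$ give a relative chart of $X\times Z\to Z$ along the diagonal. Hence the recentred charts are optimal, and $\mathrm{inv}$ is constant on $Z$ near $x$.

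For the converse, let $\gamma:(B,b_0)\to(X,x)$ be a map from a smooth curve along which $\mathrm{inv}$ is constant. By Corollary 4.4 it suffices to show that $y\circ\gamma=0$.

Proposition 4.3 gives a relative optimal chart $(t,s',y',F')$ of $X\times B$ along the graph of $\gamma$. The ideal $(y)=\mathcal F_0^{>0}$ does not depend on the optimal chart. So we may assume that $(s,y,F)$ is the restriction of the relative chart to $t=0$.

Since $s'\equiv s$ modulo $t$, we can use $(t,s,y')$ as variables. Then $(y,F)$ and $(y',F')$ are $(t,s)$-presentations of the germ $(X\times B,(x,b_0))$. Both have slope zero, and they induce the same filtration modulo $(t,s)$. The first is normalized, with $N=0$. Lemma 3.2 with $\tau=0$ gives $(y)=(y')$. As $y'$ vanishes on the graph, so does $y$. ∎

## 5. Proof of Theorem 2

Let $\mathcal X$ be an integral proper Deligne–Mumford stack with trivial generic stabilizer and rational Gorenstein singularities. Suppose that it is singular. Let $\iota$ be the minimum of $\mathrm{inv}$, and $\mathcal Z$ a connected component of $\{\mathrm{inv}=\iota\}$.

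By Proposition 4.5, $\mathcal Z$ is smooth. The same proposition shows that the points with $u=0$ are exactly the smooth points. They are dense, so they carry the largest value of $\mathrm{inv}$. Thus $\mathcal Z$ lies in the singular locus, and has codimension at least two.

**Integer weights.** Cover $\mathcal Z$ by finitely many optimal charts as in Proposition 4.5. Let $\Gamma$ be the monoid generated by all their numbers $a_i,d_j$, and let $D$ be the largest generator. Choose a $\mathbb Q$-linear map $\kappa:\mathbb Q\Gamma\to\mathbb Q$ close to the inclusion into $\mathbb R$. Since $\Gamma$ is discrete, we can arrange that
$$\lambda,\mu\in\Gamma,\quad\mu\le D,\quad\lambda>\mu\quad\Longrightarrow\quad\kappa(\lambda)>\kappa(\mu). \tag{5.1}$$
Multiply $\kappa$ by a positive integer so that $\kappa(\Gamma)\subset\mathbb N$.

In each chart, let $\mathcal I_k$ be generated by the monomials $y^\alpha$ with $\kappa(a\cdot\alpha)\ge k$. Away from $\mathcal Z$, put $\mathcal I_k=\mathcal O$. On an overlap, Proposition 4.1 gives $y_i'\in\mathcal F_0^{a_i'}$, and then (5.1) gives $y'_i\in\mathcal I_{\kappa(a_i')}$. By symmetry the ideals glue. The same argument shows that every automorphism of $\mathcal X$ preserving $\mathcal Z$ preserves the $\mathcal I_k$.

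**The blow-up.** Set
$$\mathcal D=\operatorname{Spec}_{\mathcal X}\bigoplus_{k\in\mathbb Z}\mathcal I_k\,t^{-k}.$$
Over a chart this algebra is generated by $t$ and $\tilde y_i=t^{-\kappa(a_i)}y_i$. The weighted blow-up is
$$\mathcal X'=\big[(\mathcal D\setminus\{\tilde y=0\})/\mathbb G_m\big].$$
It is the stack-theoretic Proj of $\bigoplus_{k\ge0}\mathcal I_k$, as in [ATW]. It is a Deligne–Mumford stack, proper over $\mathcal X$ and isomorphic to it away from $\mathcal Z$. Its exceptional divisor is $\mathcal E=\{t=0\}$.

**Lemma 5.1.** *The stack $\mathcal X'$ is rational Gorenstein, $\mathcal E$ is irreducible, and $\mathrm{inv}>\iota$ on $\mathcal E$.*

*Proof.* Work over a chart centred at $x\in\mathcal Z$, where $\mathcal D$ is a variety of dimension $n+1$. Let $o\in\mathcal D$ be the point $t=s=\tilde y=0$ over $x$. Since $t$ is not a zero divisor, the series
$$\tilde F_j=t^{-\kappa(d_j)}F_j(s,t^{\kappa(a)}\tilde y)$$
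are relations at $o$. By (5.1) they involve no negative powers of $t$, and $\tilde F_j|_{t=0}$ is the part of $F_j$ of weight $d_j$.

Let $C=C_c$ for small $c>0$. The local ring of $\mathcal D$ at $o$, modulo $(t,s)$, is a quotient of the local ring of $C$ at its vertex. Also $\dim C=n-\dim\mathcal Z$. By Lemma 2.1, $\mathcal D$ is rational Gorenstein at $o$, and the fibre of $\{t=0\}$ over $x$ is $\operatorname{Spec}C$. So the fibres of the proper map $\mathcal E\to\mathcal Z$ are irreducible of constant dimension, and $\mathcal E$ is irreducible.

Now give $t$ and $s$ weight zero, and give $\tilde y_i$ the original real weight $a_i$. With the relations $\tilde F_j$, this is a chart of $(\mathcal D,o)$ with the same cones $C_c$ as the chart at $x$. It is therefore optimal, and $\mathrm{inv}(\mathcal D,o)=(\iota,0)$. By Corollary 4.4 and Proposition 4.5, we have $\mathrm{inv}>(\iota,0)$ near $o$ outside $\{\tilde y=0\}$.

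The $\mathbb G_m$-action moves any point of $\{t=0\}$ over $x$ into any neighbourhood of $o$. So every such point with $\tilde y\ne0$ is rational Gorenstein, with $\mathrm{inv}>(\iota,0)$. The map $\mathcal D\setminus\{\tilde y=0\}\to\mathcal X'$ is smooth of relative dimension one. The lemma follows from (4.2). ∎

**Termination.** Start with the index-one covering stack of $X$,
$$\Big[\operatorname{Spec}_X\bigoplus_{k\in\mathbb Z}\mathcal O_X(kK_X)\Big/\mathbb G_m\Big].$$
Its coarse space is $X$, and it agrees with $X$ over $X_{\rm reg}$. Its étale charts are index-one covers, which are rational Gorenstein [KM, §5.2].

Blow up the components of the minimum locus one at a time. By Lemma 5.1 this strictly increases the minimum of $\mathrm{inv}$. By Corollary 4.4 we reach a smooth stack after finitely many steps.

Now apply destackification [BR, Theorem B]. It gives a sequence of blow-ups in smooth centres and root stacks along smooth divisors, after which the coarse space is smooth. The sequence is functorial for smooth stabilizer-preserving morphisms. Hence it is invariant under automorphisms and trivial over $X_{\rm reg}$. We again treat one connected component of a centre at a time. Root stacks and blow-ups of divisors do not change the coarse space.

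**Coarse spaces.** Consider any other step $\mathcal X'\to\mathcal X$, in either phase, with ideals $\mathcal I_k$. Let $q:\mathcal X\to X_i$ be the coarse space, and assume inductively that $X_i$ is projective and klt.

The new coarse space is $X_{i+1}=\operatorname{Proj}\bigoplus q_*\mathcal I_k$. It is normal, and is the blow-up of $q_*\mathcal I_k$ for sufficiently divisible $k$. The exceptional locus of $p:X_{i+1}\to X_i$ is a prime $\mathbb Q$-Cartier divisor $S$, and $-S$ is $p$-ample. Thus
$$K_{X_{i+1}}=p^*K_{X_i}+eS\qquad(e\in\mathbb Q)$$
is $\mathbb Q$-Cartier. Being locally a finite quotient of a klt variety, $X_{i+1}$ is klt [KM, Proposition 5.20]. So $p$ is elementary.

Each element of $\mathrm{Aut}^0(X)$ lifts to the index-one stack. Inductively, it preserves the next minimum locus or destackification centre. Since the group is connected, it preserves each component, and hence the ideals $\mathcal I_k$. So it lifts to the next stack, and the algebraic action lifts to the blow-up $X_{i+1}$.

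Finally, $p$ is of Fano type. If $e\ge0$, relative ampleness of $-S$ gives (1.1) with $f$ smooth. If $e<0$, let $\nu$ be an adapted measure on $X_i$. Then $p^*\nu=e^{-2f}\nu'$, where $f$ is $|e|\log|s_S|$ plus a smooth function. This measure has finite mass, and its Ricci current is $p^*\mathrm{Ric}(\nu)+2\pi|e|[S]$. So (1.1) holds. ∎

## 6. Coercivity along a tower

The notation from here on is that of [BJT], and is independent of §§2–5. For a smooth invariant potential $\varphi$, put $\mathrm{MA}_v(\varphi)=v(m_{\Omega_\varphi})\omega_\varphi^n$. The energy $E_v$ is the primitive of $\mathrm{MA}_v$ that vanishes at $0$. For an equivariant current $\Theta=(\theta,m_\Theta)$, the energy $E_v^\Theta$ vanishes at $0$ and has derivative
$$n\,v(m_{\Omega_\varphi})\,\theta\wedge\omega_\varphi^{n-1}+\langle v'(m_{\Omega_\varphi}),m_\Theta\rangle\,\omega_\varphi^n. \tag{6.1}$$
Let $\nu$ be an invariant adapted measure and $\ell$ the extremal affine function. Then
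$$M_\Omega=H-H(0)-E_v^{\mathrm{Ric}^T(\nu)}+E_{vw\ell},\qquad H(\varphi)=\tfrac12\mathrm{Ent}(\mathrm{MA}_v(\varphi)\,|\,\nu).$$

We quote the following facts from [BJT]. None involves the Fano type hypothesis.

**(B1)** (Propositions 3.39 and 3.40, Theorem 3.57, §3.8.) On a compact Kähler klt space, every invariant $\omega$-psh function is a decreasing limit of smooth invariant Kähler potentials. Let $g$ be a smooth weight, $\Theta$ a smooth equivariant form and $\chi$ a smooth $\omega$-psh function. Then $E_g$, $E_v^\Theta$ and $\int\chi\,\mathrm{MA}_v$ are Hölder continuous on $d_1$-balls about $0$ in $\mathcal E^{1,T}$. The constants are controlled by $n$, the radius, the $C^1$ norms of the weights on the polytope, $\|\theta\|_\omega$, $\sup|m_\Theta|$ and $d_1(\chi,0)$.

**(B2)** (Lemmas 3.16 and 3.56.) For smooth $\varphi$ and an invariant distribution $f$,
$$E_v^{dd^c_Tf}(\varphi)=\int f\,(\mathrm{MA}_v(\varphi)-\mathrm{MA}_v(0)).$$
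If $D$ is an invariant exceptional divisor on a resolution of $X$, then $E_v^{[D]_T}$ vanishes on smooth potentials pulled back from $X$.

**(B3)** (Lemmas 1.5, 2.3 and 2.17, Proposition 2.9, Theorem 2.10.) On a compact Kähler manifold, let semipositive big forms $\omega_j$ converge smoothly to a semipositive big form $\omega$, with $\omega_j\ge(1-\varepsilon_j)\omega$ and $\varepsilon_j\to0$. *Strong convergence* of potentials means $L^1$ convergence together with convergence of the Monge–Ampère energies. A $d_1$-bounded sequence has bounded suprema. If its entropies with respect to a smooth volume form are also bounded, it has a strongly convergent subsequence. The distances $d_1$ are continuous under strong convergence, and each element of $T_{\mathbb C}$ preserves strong convergence.

**(B4)** (Lemma 4.18.) On any equivariant resolution of $X$, let equivariant Kähler forms $\Omega_j$ converge smoothly to the pullback of $\Omega$, with the lower bound in (B3). Then their extremal affine functions converge to $\ell$.

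**(B5)** (Proposition 1.8, Lemma 1.13, Proposition 3.50; the convexity is from [AJL].) On a Kähler manifold, $M_\Omega$ is $T_{\mathbb C}$-invariant and convex along psh geodesics, and the infimum defining $d_{1,T}$ is attained. If $d_{1,T}=d_1$ for the endpoints of a geodesic, the same holds for any two of its points.

Fix $\sigma\in\mathbb R$ and $r>0$. The quantity we propagate up the tower is
$$b(X,\Omega)=\inf\big\{M_\Omega(\varphi)-\sigma d_1(\varphi,0)\ :\ E(\varphi)=0,\ \ d_{1,T}(\varphi,0)=d_1(\varphi,0)\le r\big\}.$$

**Proposition 6.1.** *Let $p:X'\to X$ be $T$-equivariant and of Fano type. Let $\Omega_j$ be equivariant Kähler forms on $X'$ converging smoothly to $p^*\Omega$, with $\omega_j\ge(1-\varepsilon_j)p^*\omega$ and $\varepsilon_j\to0$. Then*
$$\liminf_j b(X',\Omega_j)\ge b(X,\Omega).$$

*Proof.* Fix an equivariant Kähler resolution $W\to X'$. We apply (B2) and (B3) on $W$, and omit pullbacks. A subscript $j$ refers to $(X',\Omega_j)$.

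*Step 0: preliminaries.* We have $\ell_j\to\ell$. Indeed, fix an equivariant Kähler form $\Omega_W$ on $W$. By (B4) for $W\to X'$, we can choose $\delta_j\to0$ so that the extremal function of $\Omega_j+\delta_j\Omega_W$ is within $1/j$ of $\ell_j$. Then apply (B4) to $W\to X$.

Take $\nu',f,K$ as in (1.1). By averaging, we may assume that $\nu'$ and $f$ are invariant. Write
$$\hat\nu:=e^{-2f}\nu'=e^{-2\rho}\nu$$
on the open subset of $X_{\rm reg}$ over which $p$ is an isomorphism. There $\mathrm{Ric}(\nu)+dd^c\rho\ge-K\omega$. The complement has codimension at least two, so by normality $\rho$ extends to a quasi-psh function on $X$. With $D=K_{X'}-p^*K_X$, which is exceptional over $X$, the Poincaré–Lelong formula on $W$ gives
$$\mathrm{Ric}^T(\nu')+dd^c_Tf=\mathrm{Ric}^T(\nu)+dd^c_T\rho-2\pi[D]_T. \tag{6.2}$$

Put $\mu_0=\mathrm{MA}_v(0)$ and $c_0=\int(\rho-f)\mu_0$. On $W$ the forms $\mathrm{MA}_{j,v}(0)$ converge smoothly to $\mu_0$, and the logarithm of the density of $\nu'$ is integrable. Hence
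$$H_j(0)\to\tfrac12\mathrm{Ent}(\mu_0|\nu')=H(0)+c_0. \tag{6.3}$$

*Step 1: a monotone functional.* Set $\Theta=\mathrm{Ric}^T(\nu')+K\Omega$, so that $\theta+dd^cf\ge0$. Define
$$Q_j(\varphi)=E^\Theta_{j,v}(\varphi)+\int f\,\mathrm{MA}_{j,v}(\varphi)+A\,E_{j,v}(\varphi).$$
We claim that, for a large constant $A$ independent of $j$,
$$Q_j(\varphi)\le Q_j(\psi)\qquad\text{if }\varphi\le\psi\text{ in }\mathcal E_j^{1,T}\text{ and }\psi\text{ is smooth.} \tag{6.4}$$

Choose an equivariant Kähler form $\Xi$ on $X'$ with respect to which $f$ is psh. Choose smooth invariant Kähler potentials $f_l\searrow f$ for $\Xi$. The moment maps $m_\Xi+m_{f_l}$ all have the same image. So the $m_{f_l}$ are uniformly bounded, and $m_f$ is bounded.

By (6.1) and (B2), for large $A$ the derivative of $Q_j$ at a smooth $\omega_j$-psh function is a positive measure. Thus $Q_j$ is increasing on smooth potentials. For $A$ independent of $l$, the same holds for the functional $Q_{j,l}$ obtained by replacing $(\Theta,f)$ with $(\Xi,f_l)$.

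For general $\varphi$, take smooth $\varphi^k\searrow\varphi$. Since $Q_{j,l}$ is continuous, $Q_{j,l}(\varphi)\le Q_{j,l}(\varphi^k)$. Letting $l\to\infty$ and then $k\to\infty$ gives
$$\int f\,\mathrm{MA}_{j,v}(\varphi)\le\liminf_k\int f\,\mathrm{MA}_{j,v}(\varphi^k).$$
Hence $Q_j(\varphi)\le\liminf_kQ_j(\varphi^k)$. By Dini's argument, $\varphi^k\le\psi+o(1)$. Also $Q_j(\psi+c)-Q_j(\psi)=O(|c|)$ for constants $c$, uniformly in $j$. This proves (6.4).

*Step 2: compactness.* Pass to a subsequence and choose competitors $\varphi_j$ in the definition of $b(X',\Omega_j)$ that realize the lower limit. Since $0$ is a competitor, we may assume that $M_j(\varphi_j)$ is bounded above. In particular each $H_j(\varphi_j)$ is finite. Put $\mu_j=\mathrm{MA}_{j,v}(\varphi_j)$.

By strong openness [GZ] on $W$, the measure $e^{-2qf}\nu'$ has finite mass for some $q>1$. The Legendre inequality for entropy gives
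$$-\int f\,\mu_j\le q^{-1}H_j(\varphi_j)+O(1). \tag{6.5}$$
We can therefore write
$$M_j(\varphi_j)=\tfrac12\mathrm{Ent}(\mu_j|\hat\nu)-Q_j(\varphi_j)+L_j(\varphi_j)-H_j(0), \tag{6.6}$$
where
$$\tfrac12\mathrm{Ent}(\mu_j|\hat\nu)=H_j(\varphi_j)+\int f\mu_j,\qquad L_j=KE_{j,v}^{\Omega}+AE_{j,v}+E_{j,vw\ell_j}.$$

Since $\omega\le2\omega_j$ for large $j$, (B1) shows that the $L_j$ are uniformly Hölder on balls. So $L_j(\varphi_j)$ is bounded. By (6.4) and (B3), $Q_j(\varphi_j)\le Q_j(\sup\varphi_j)=O(1)$. Now (6.3), (6.5) and (6.6) give
$$(1-q^{-1})H_j(\varphi_j)\le O(1).$$

Because $X'$ is klt, $\nu'$ has $L^{1+\delta}$ density with respect to a smooth volume form $\nu_W$ on $W$, for some $\delta>0$. The Legendre inequality then bounds $\mathrm{Ent}(\mu_j|\nu_W)$. As $v$ is bounded below, the entropies of the unweighted Monge–Ampère measures are bounded as well.

By (B3), a subsequence converges strongly to some $\varphi\in\mathcal E^{1,T}(X,\omega)$. We have $E(\varphi)=0$, and $d_1(\varphi_j^g,0)\to d_1(\varphi^g,0)$ for every $g\in T_{\mathbb C}$. So $\varphi$ is a competitor for $b(X,\Omega)$. It remains to show that $\liminf M_j(\varphi_j)\ge M_\Omega(\varphi)$.

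*Step 3: lower semicontinuity.* Let $\psi$ be a smooth invariant Kähler potential on $X$, and put $\psi_j=(1-\varepsilon_j)\psi$. Then $\psi_j$ is $\omega_j$-psh, and $d_1(\varphi_j,\psi_j)\to d_1(\varphi,\psi)$ by (B3). The last distance can be made arbitrarily small.

The functionals in (B1) converge on $\psi_j$, by smooth convergence. Their uniform continuity therefore gives
$$L_j(\varphi_j)\to KE_v^\Omega(\varphi)+AE_v(\varphi)+E_{vw\ell}(\varphi). \tag{6.7}$$
It also gives $\mu_j\to\mu:=\mathrm{MA}_v(\varphi)$ weakly as measures on $X$. Here we use that a small multiple of any smooth function on $X$ is $\omega_j$-psh for all large $j$.

Entropy is weakly lower semicontinuous. So $\mathrm{Ent}(\mu|\nu_W)<\infty$, and $\rho$ is $\mu$-integrable by Skoda's theorem and the Legendre inequality. Moreover
$$\liminf_j\tfrac12\mathrm{Ent}(\mu_j|\hat\nu)\ge\tfrac12\mathrm{Ent}(\mu|\hat\nu)=H(\varphi)+\int\rho\,\mu. \tag{6.8}$$

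If $\psi\ge\varphi$, Hartogs' lemma gives $\varphi_j\le\psi_j+o(1)$. By (6.4), (6.2) and (B2),
$$\limsup_jQ_j(\varphi_j)\le\lim_jQ_j(\psi_j)=E_v^{\mathrm{Ric}^T(\nu)+K\Omega}(\psi)+AE_v(\psi)+\int\rho\,\mathrm{MA}_v(\psi)-c_0 .$$
Let $\psi$ decrease to $\varphi$. Since $\rho$ is upper semicontinuous,
$$\limsup_jQ_j(\varphi_j)\le E_v^{\mathrm{Ric}^T(\nu)+K\Omega}(\varphi)+AE_v(\varphi)+\int\rho\,\mu-c_0 . \tag{6.9}$$

Insert (6.3), (6.7), (6.8) and (6.9) into (6.6). The terms involving $K$, $A$, $\rho$ and $c_0$ cancel, and we obtain $\liminf M_j(\varphi_j)\ge M_\Omega(\varphi)$. ∎

**Proof of Theorem 3.** Testing the hypothesis at $\varphi=0$ gives $C\ge0$. Take $r=C'/(\sigma-\sigma')$. By hypothesis $b(X,\Omega)\ge-C$.

The form $\Omega+\sum_{i\le h}\varepsilon_i\Omega^{(i)}$ is Kähler on $X_h$, and for small $\varepsilon_i$ the weights stay positive on its polytope. Apply Proposition 6.1 successively to the $k$ morphisms, losing at most $(C'-C)/k$ each time. This gives $b(Y,\Omega_\varepsilon)\ge-C'$ whenever each $\varepsilon_i$ is small enough in terms of the previous ones.

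Let $\varphi$ be an invariant finite energy potential on $Y$ with $E(\varphi)=0$. By (B5) we may assume that $d_{1,T}(\varphi,0)=d_1(\varphi,0)=:s$. If $s\le r$, then
$$M_{\Omega_\varepsilon}(\varphi)\ge\sigma s-C'\ge\sigma's-C'.$$
If $s>r$, let $\varphi_r$ be the point at distance $r$ from $0$ on the psh geodesic to $\varphi$. The energy $E$ is affine along this geodesic, so by (B5) $\varphi_r$ is a competitor for $b(Y,\Omega_\varepsilon)$. Convexity gives
$$M_{\Omega_\varepsilon}(\varphi)\ge\frac sr\,M_{\Omega_\varepsilon}(\varphi_r)\ge\frac sr(\sigma r-C')=\sigma's .\qquad∎$$

**Proof of Theorem 1.** Apply Theorem 3 to the tower of Theorem 2, with $\sigma'=\sigma-1/j$, $C'=C+1/j$ and all $\varepsilon_i<1/j$. ∎

**Proof of Corollary 4.** (1) By Blanchard's lemma, $\mathrm{Aut}^0(Y)$ embeds in $\mathrm{Aut}^0(X)$. So $T$ is maximal in $\mathrm{LAut}(Y)$. For log-concave $v$, coercivity on a manifold implies the existence of a weighted extremal metric. This is the theorem of Chen–Cheng, He, Di Nezza–Jubert–Lahdili and Han–Liu; see [BJT, Theorem 3.51].

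(2) Take $T$ trivial and $v=w=1$. The Mabuchi energy of $X$ is coercive. In the first two cases this follows from the standard $\alpha$-invariant lower bound for the entropy (see [BBEGZ]), since the remaining part is nonnegative. In the Fano case it is proved in [Da]. Now apply Theorem 1 and [CC]. ∎

## 7. Proof of Proposition 5

**(1)** Let $\Sigma$ be the smooth projective curve $y^2=x^{11}+1$. The group $\mu_{11}$ acts by scaling $x$, and fixes $P=(0,1)$. Let
$$G=\{\zeta\in\mu_{11}^5:\textstyle\prod\zeta_i=1\}\rtimes\mathbb Z/5$$
act on $\Sigma^5$, with $\mathbb Z/5$ permuting the factors cyclically. No nontrivial element fixes a divisor. So $X=\Sigma^5/G$ has ample canonical class.

Suppose that $\pi:Y\to X$ is a resolution of Fano type. Then $Y$ is Kähler and Moishezon, hence projective. By [BJT, Lemma 4.7] there is a klt pair $(Y,B)$ with $B\ge0$ and $-(K_Y+B)$ $\pi$-ample. Add a general ample $\mathbb Q$-divisor that makes $K_Y+B$ relatively $\mathbb Q$-linearly trivial, and push forward. We obtain an effective $\mathbb Q$-divisor $\Delta$ with $(X,\Delta)$ klt and
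$$A_X(F)-\operatorname{ord}_F\Delta\le1\qquad\text{for every $\pi$-exceptional prime divisor }F. \tag{7.1}$$

Let $\tilde\Delta$ be the pullback of $\Delta$ to $\Sigma^5$, and $\beta$ its multiplicity along the small diagonal. Near $o=(P,\dots,P)$, the group acts linearly in the coordinates $x_1,\dots,x_5$. Since $(\Sigma^5,\tilde\Delta)$ is klt, $\operatorname{mult}_o\tilde\Delta<5$.

As $5$ and $11$ are coprime, the orbit of the diagonal consists of the lines with directions $[1:\zeta_2:\dots:\zeta_5]$, for all $\zeta_i\in\mu_{11}$. The tangent cone of $\tilde\Delta$ has multiplicity at least $\beta$ along each of them.

The multiplicity Schwartz–Zippel lemma [DKSS] says that the multiplicities of a nonzero polynomial of degree $d$ at the points of a grid $S^4$ sum to at most $d|S|^3$. Hence $11\beta\le\operatorname{mult}_o\tilde\Delta<5$.

Let $z\in X$ be the image of a general point of the diagonal. Since $\frac{11}5\beta<1$, the pair $(X,\frac{11}5\Delta)$ is log canonical near $z$. The germ of $X$ at $z$ is $\mathbb C\times\frac15(1,2,3,4)$. It is singular and Gorenstein, and it is terminal by the Reid–Tai criterion.

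Since $X$ is $\mathbb Q$-factorial, the exceptional locus of $\pi$ is a divisor. So some exceptional prime divisor $F$ has $z\in\pi(F)$, and then $A_X(F)\ge2$. Therefore
$$A_X(F)-\operatorname{ord}_F\Delta\ge\Big(1-\frac5{11}\Big)A_X(F)\ge\frac{12}{11},$$
contradicting (7.1).

**(2)** Let $X$ be a smooth threefold with $K_X$ ample. Its Mabuchi energy in $c_1(K_X)$ is coercive. Take a general pencil of sufficiently ample surfaces with multiplicity $4$ at a point $x$, and let $Z\subset X\times\mathbb P^1$ be its total space. Then $Z\to X$ is birational. The hypersurface $Z$ is singular only along $\{x\}\times\mathbb P^1$, where it has multiplicity $4$. So it is normal and not log canonical.

Let $H$ be ample on $Z$, and put $L_j=K_X+\frac1jH$, omitting pullbacks. By Odaka's theorem ([Od]; see also [BHJ1]), $(Z,L_j)$ has a normal test configuration with negative Donaldson–Futaki invariant.

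Fix a projective resolution $Y\to Z$ and an ample divisor $A$ on $Y$. Pull the test configuration back to a normal one for $Y$ dominating $Y\times\mathbb P^1$, and add $\delta A$ to its line bundle. By the intersection formula, the Donaldson–Futaki invariant is continuous in $\delta$. By the projection formula, at $\delta=0$ it has its original value.

So $(Y,L_j+\delta_jA)$ is K-unstable for some rational $0<\delta_j<1/j$, and its Mabuchi energy is unbounded below [BHJ2]. Take Kähler forms $\omega,\omega_H,\omega_A$ in the classes of $K_X,H,A$. The forms $\omega_j=\omega+\frac1j\omega_H+\delta_j\omega_A$ on $Y$ dominate the pullback of $\omega$ and converge smoothly to it. None has coercive Mabuchi energy. ∎

## References

- [AJL] V. Apostolov, S. Jubert, A. Lahdili, *Weighted K-stability and coercivity with applications to extremal Kähler and Sasaki metrics*, Geom. Topol. 27 (2023).
- [ATW] D. Abramovich, M. Temkin, J. Włodarczyk, *Functorial embedded resolution via weighted blowings up*, Algebra Number Theory 18 (2024).
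- [BBEGZ] R. Berman, S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, *Kähler–Einstein metrics and the Kähler–Ricci flow on log Fano varieties*, J. Reine Angew. Math. 751 (2019).
- [BHJ1] S. Boucksom, T. Hisamoto, M. Jonsson, *Uniform K-stability, Duistermaat–Heckman measures and singularities of pairs*, arXiv:1504.06568.
- [BHJ2] S. Boucksom, T. Hisamoto, M. Jonsson, *Uniform K-stability and asymptotics of energy functionals in Kähler geometry*, arXiv:1603.01026.
- [BJT] S. Boucksom, M. Jonsson, A. Trusiani, *Weighted extremal Kähler metrics on resolutions of singularities*, arXiv:2412.06096.
- [Bl] H. Blum, *Existence of valuations with smallest normalized volume*, Compos. Math. 154 (2018).
- [BL] H. Blum, Y. Liu, *The normalized volume of a singularity is lower semicontinuous*, J. Eur. Math. Soc. 23 (2021).
- [BR] D. Bergh, D. Rydh, *Functorial destackification and weak factorization of orbifolds*, arXiv:1905.00872.
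- [CC] X. Chen, J. Cheng, *On the constant scalar curvature Kähler metrics (II)*, J. Amer. Math. Soc. 34 (2021).
- [Da] T. Darvas, *Metric geometry of normal Kähler spaces, energy properness, and existence of canonical metrics*, IMRN (2017).
- [DKSS] Z. Dvir, S. Kopparty, S. Saraf, M. Sudan, *Extensions to the method of multiplicities, with applications to Kakeya sets and mergers*, SIAM J. Comput. 42 (2013).
- [El] R. Elkik, *Singularités rationnelles et déformations*, Invent. Math. 47 (1978).
- [FGS] X. Fu, B. Guo, J. Song, *RCD structures on singular Kähler spaces of complex dimension three*, arXiv:2503.08865.
- [FHX] Y. Fang, J. Han, M. Xia, *The envelope property for unibranch projective varieties*, arXiv:2611.26301.
- [GZ] Q. Guan, X. Zhou, *A proof of Demailly's strong openness conjecture*, Ann. of Math. 182 (2015).
- [JC] J. A. Chen, *Explicit resolution of three dimensional terminal singularities*, Adv. Stud. Pure Math. 70 (2016).
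- [JP] S. Jubert, C.-M. Pan, *Extremal Sasaki manifolds and weighted K-stability*, arXiv:2610.10216.
- [KM] J. Kollár, S. Mori, *Birational geometry of algebraic varieties*, Cambridge University Press, 1998.
- [Li] C. Li, *Minimizing normalized volumes of valuations*, Math. Z. 289 (2018).
- [Liu] Yaxiong Liu, *Existence of singular cscK metrics on klt varieties*, arXiv:2611.40313.
- [LX] C. Li, C. Xu, *Stability of valuations: higher rational rank*, arXiv:1707.05561.
- [McQ] M. McQuillan, *Very functorial, very fast, and very easy resolution of singularities*, Geom. Funct. Anal. 30 (2020).
- [Od] Y. Odaka, *The GIT stability of polarized varieties via discrepancy*, Ann. of Math. 177 (2013).
- [PT] C.-M. Pan, T. D. Tô, *Weighted cscK metrics on Kähler varieties*, arXiv:2412.07968.
- [SD] Z. Sjöström Dyrefelt, *CscK metrics on birational models of projective varieties*, arXiv:2608.03572.
- [Sz] G. Székelyhidi, *Singular Kähler–Einstein metrics and RCD spaces*, arXiv:2408.10747.
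- [Xu] C. Xu, *A minimizing valuation is quasi-monomial*, arXiv:1907.01114.
- [XZ1] C. Xu, Z. Zhuang, *Uniqueness of the minimizer of the normalized volume function*, arXiv:2005.08303.
- [XZ2] C. Xu, Z. Zhuang, *Stable degenerations of singularities*, arXiv:2205.10915.
- [XZ3] C. Xu, Z. Zhuang, *Boundedness of log Fano cone singularities and discreteness of local volumes*, arXiv:2404.17134.
- [ZC] Z. Chen, *Stable degeneration of families of klt singularities with constant local volume*, arXiv:2405.19273.
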